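\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}

\begin{document}

\title{A Short Proof of Wiese's Theorem on Maeda's Conjecture\\
and the Inverse Galois Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wiese deduced from Maeda's conjecture that, for fixed~$d$ and all primes~$p$ outside a
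set of density zero, the group $\PSL_2(\FF_{p^d})$ ($d$ even) or $\PGL_2(\FF_{p^d})$
($d$ odd) is the Galois group of a number field ramified only at~$p$.
A short proof is given, in which the density estimate comes down to Euler's
$\prod_\ell (1-1/\ell)=0$.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the passage from Maeda's conjecture to the inverse
Galois problem. By work of Ribet, almost every prime of residue degree~$d$ in the
coefficient field of a level~$1$ eigenform yields a realisation of $\PSL_2(\FF_{p^d})$ or
$\PGL_2(\FF_{p^d})$ over~$\QQ$. The difficulty is to find such a prime above as many~$p$
as possible. Using forms of higher level, and so allowing auxiliary ramification,
Dieulefait and Wiese~\cite{DiWi} reached a set of~$p$ of positive density.
Under Maeda's conjecture, Wiese reached density~$1$.

\begin{thm}[{\cite[Theorem~1.1]{Wi}}]\label{thm:main}
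Suppose that {\em Maeda's conjecture} holds in the following sense:
\begin{quote}
If $f$ is a normalised eigenform in the space $S_k(1)$ of cusp forms of weight~$k$ and
level~$1$, and $n = \dim_\CC S_k(1)$, then the field $\QQ_f$ generated by the Fourier
coefficients of~$f$ has degree~$n$, and its normal closure has Galois group~$S_n$ over~$\QQ$.
\end{quote}
Fix an integer $d \ge 1$. Then for every $p$ in a set of primes of density~$1$ there is a
Galois extension $K/\QQ$, ramified only at~$p$, such that
\begin{enumerate}[(a)]
\item $\Gal(K/\QQ) \cong \PSL_2(\FF_{p^d})$ if $d$ is even,
\item $\Gal(K/\QQ) \cong \PGL_2(\FF_{p^d})$ if $d$ is odd.
\end{enumerate}
\end{thm}

The conjecture goes back to \cite[Conjecture~1.2]{HM}; for numerical evidence
see~\cite{GMcA}. Ramification refers to finite primes. We work with natural density,
so the theorem follows for Dirichlet density as well.

The only earlier proof known to me is that of~\cite{Wi}; it is summarised in~\cite{Report}.
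It counts the permutations having a $d$-cycle exactly, bounds the imbalance between the even
and the odd ones, and carries the resulting errors through a perturbed inclusion-exclusion
recursion, whose convergence must then be established. It also uses a structure result
for composites of extensions with alternating Galois groups.

Two observations make all these steps unnecessary. First, if one asks for the $d$-cycle to
pass through a {\em given letter}, then the proportion is exactly~$1/n$, among the even and
the odd permutations alike. Hence there is no error term. Second, the weight $12\ell$, with
$\ell$ {\em prime}, gives a coefficient field of degree~$\ell$, and divisibility alone keeps
it out of the composite of the normal closures of the earlier fields. Each large~$\ell$
therefore multiplies the density of the primes not yet covered by at most $1-1/\ell$.

As in~\cite{Wi}, the deep inputs are Ribet's theorem on the images of modular Galois
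representations and Chebotarev's density theorem. No result of~\cite{Wi} is assumed.

\subsection*{Acknowledgements}

The strategy of applying the theorems of Ribet and Chebotarev to a sequence of eigenforms
is Wiese's. So is the use of the normal subgroups of~$S_n$ in Lemma~\ref{lem:extend}
(compare \cite[Lemma~2.5]{Wi}). Lemma~\ref{lem:count} is a signed version of the classical
fact that the cycle of a random permutation through a given letter has uniformly
distributed length. The moment computation and the Bonferroni inequality in
Remark~\ref{rem:sparse} are classical too.

\section{Proof}

The integer $d \ge 1$ is fixed from now on. A permutation {\em has a $d$-cycle} if one of its
orbits has exactly $d$ elements. All number fields are taken inside~$\Qbar$.

\subsection*{Splitting of primes}

By an {\em $S_n$-field} we mean a number field~$M$ of degree~$n$ whose normal closure~$L$
satisfies $\Gal(L/\QQ) \cong S_n$. This group has order~$n!$ and acts faithfully on the
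$n$ embeddings $M \to L$, so it is their full permutation group. We identify it with~$S_n$
through this action. We shall use two standard theorems.
\begin{itemize}
\item (Dedekind; see \cite[Chapter~4]{Ma}.) If $p$ is unramified in~$L$, then $M$ has a
prime of residue degree~$d$ above~$p$ if and only if the Frobenius elements at~$p$ in
$\Gal(L/\QQ) = S_n$ have a $d$-cycle.
\item (Chebotarev; see \cite[\S2.1]{Se81}.) If $F/\QQ$ is a finite Galois extension with
group~$G$ and $Z \subseteq G$ is stable under conjugation, then the unramified primes with
Frobenius elements in~$Z$ have density $\#Z/\#G$.
\end{itemize}

\subsection*{Counting in symmetric groups}

One count is all that we need.

\begin{lem}\label{lem:count}
Let $n \ge d+2$. In each of the two cosets of $A_n$ in~$S_n$, the proportion of elements
having a $d$-cycle is at least~$1/n$.
\end{lem}

\begin{proof}
There are $(n-1)!/(n-d)!$ cycles of length~$d$ through the letter~$1$. As $n-d \ge 2$, each
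can be completed to a permutation of prescribed sign in $(n-d)!/2$ ways. This accounts for
$(n-1)!/2$ of the $n!/2$ elements of the coset.
\end{proof}

\subsection*{Density of primes missing a prescribed residue degree}

We now adjoin $S_n$-fields one at a time. The next lemma says that the fields already
present can dictate at most the sign of the new permutation.

\begin{lem}\label{lem:extend}
Let $L$ be the normal closure of an $S_n$-field with $n \ge 5$, let $F/\QQ$ be a finite
Galois extension not containing~$L$, and let $\sigma \in \Gal(F/\QQ)$. Then restriction
to~$L$ maps the set of extensions of~$\sigma$ to~$FL$ bijectively onto a coset of~$A_n$ or
onto all of~$S_n$.
\end{lem}

\begin{proof}
The extensions form a coset of $H := \Gal(FL/F)$, a nontrivial normal subgroup of
$\Gal(FL/\QQ)$. The restriction map $\Gal(FL/\QQ) \to S_n$ is surjective, and it is
injective on~$H$. So the image of~$H$ is a nontrivial normal subgroup of~$S_n$, that is,
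$A_n$ or~$S_n$.
\end{proof}

Let $\ell_1 < \ell_2 < \cdots$ be the prime numbers that are at least $\max(5,d+2)$.

\begin{prop}\label{prop:sieve}
For each $i \ge 1$ let $M_i$ be an $S_{\ell_i}$-field. Let $E_r$ be the set of primes~$p$
above which none of $M_1,\dots,M_r$ has a prime of residue degree~$d$. Then $E_r$ has a
density~$z_r$, and
$$ z_r \le \prod_{i=1}^r \Big(1 - \frac{1}{\ell_i}\Big).$$
\end{prop}

\begin{proof}
Let $L_i$ be the normal closure of~$M_i$. Put $F_r := L_1 \cdots L_r$, with $F_0 := \QQ$,
and $G_r := \Gal(F_r/\QQ)$. Let $Z_r$ consist of those elements of~$G_r$ none of whose
restrictions to $L_1,\dots,L_r$ has a $d$-cycle. By the theorems of Dedekind and
Chebotarev, $E_r$ has density $z_r = \#Z_r/\#G_r$. Note that $z_0 = 1$.

Let $r \ge 1$. The group $G_{r-1}$ embeds into
$S_{\ell_1} \times \dots \times S_{\ell_{r-1}}$, so the prime~$\ell_r$ does not divide
$[F_{r-1}:\QQ]$. It does divide $[L_r:\QQ]$, whence $L_r \not\subseteq F_{r-1}$.

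Every element of~$Z_r$ extends some $\sigma \in Z_{r-1}$. By Lemmas \ref{lem:extend}
and~\ref{lem:count}, a proportion of at least $1/\ell_r$ of the $[F_r:F_{r-1}]$ extensions
of~$\sigma$ have a $d$-cycle when restricted to~$L_r$, and these lie outside~$Z_r$. Thus
$$ \#Z_r \le \Big(1 - \frac{1}{\ell_r}\Big) \cdot [F_r:F_{r-1}] \cdot \#Z_{r-1}.$$
Division by $\#G_r = [F_r:F_{r-1}] \cdot \#G_{r-1}$ gives $z_r \le (1-1/\ell_r)\,z_{r-1}$,
and the bound follows by induction.
\end{proof}

\subsection*{End of the proof}

Let $f \in S_k(1)$ be a normalised eigenform and let $\fp$ be a prime of~$\QQ_f$ above~$p$,
with residue field~$\FF_\fp$. Deligne's construction attaches to them a continuous
representation $\overline{\rho}_{f,\fp}: \Gal(\Qbar/\QQ) \to \GL_2(\FF_\fp)$ which is
unramified outside~$p$. Ribet's theorem states that, for fixed~$f$ and all but finitely
many~$\fp$, its image is
\begin{equation}\label{eq:ribet}
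\{ A \in \GL_2(\FF_\fp) \;|\; \det A \in (\FF_p^\times)^{k-1} \}.
\end{equation}
This is proved in~\cite{Ri75}. It is also the level~$1$ case of \cite[Theorem~3.1]{Ri85},
since in level~$1$ there is no complex multiplication and there are no nontrivial inner twists.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a normalised eigenform $f_i \in S_{12\ell_i}(1)$ for each~$i$. Since
$\dim_\CC S_{12n}(1) = n$ (see \cite[Chapter~VII, \S3.2]{Se73}), Maeda's conjecture says
that $M_i := \QQ_{f_i}$ is an $S_{\ell_i}$-field.

Suppose that $\fp$ is a prime of~$M_i$ of residue degree~$d$ above an odd prime~$p$, and
that $\overline{\rho}_{f_i,\fp}$ has image~\eqref{eq:ribet}, where $k = 12\ell_i$.
The projective image then contains $\PSL_2(\FF_{p^d})$, which is the subgroup of index~$2$
in $\PGL_2(\FF_{p^d})$ represented by the matrices of square determinant. If $d$ is even,
all elements of~$\FF_p$ are squares in~$\FF_{p^d}$, so the projective image is
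$\PSL_2(\FF_{p^d})$. If $d$ is odd, a non-square $u \in \FF_p$ remains a non-square
in~$\FF_{p^d}$, as does its odd power~$u^{k-1}$, so the projective image is
$\PGL_2(\FF_{p^d})$. In both cases the field~$K$ cut out by the projective representation
is as required.

Now let $E$ be the set of primes for which no field as in the theorem exists, and fix~$r$.
Ribet's theorem has only finitely many exceptions for $f_1,\dots,f_r$, so the previous
paragraph shows that $E \setminus E_r$ is finite. By Proposition~\ref{prop:sieve}, the
upper density of~$E$ is at most $\prod_{i=1}^r (1-1/\ell_i)$. The $\ell_i$ run through all
but finitely many primes, so by Euler's theorem this product tends to~$0$ as
$r \to \infty$. Hence $E$ has density~$0$.
\end{proof}

The following complement is not needed for Theorem~\ref{thm:main}.

\begin{rem}\label{rem:sparse}
The argument of~\cite{Wi} applies to any family of $S_n$-fields with $n$ unbounded, and so
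needs Maeda's conjecture only for infinitely many even weights. The proof above gives
this too, once Lemma~\ref{lem:count} is sharpened as follows.

Let $n \ge 2d+2$ and let $X(g)$ be the number of $d$-cycles of $g \in S_n$. For $j = 1,2$
there are $n!/(j!\,d^j\,(n-jd)!)$ sets of $j$ disjoint $d$-cycles, and each occurs in
$(n-jd)!/2$ permutations of prescribed sign. So $\binom{X}{j}$ has mean $1/(j!\,d^j)$ on
each coset of~$A_n$. Now $X - \binom{X}{2}$ is at most~$1$ and vanishes when $X = 0$.
The proportion of elements of the coset having a $d$-cycle is therefore at least
$\frac{1}{d} - \frac{1}{2d^2} \ge \frac{1}{2d}$.

Choose $M_1, M_2, \dots$ successively from the given family, with degrees
$n_r \ge \max(5,2d+2)$ such that $n_r! > [F_{r-1}:\QQ]$. Then again
$L_r \not\subseteq F_{r-1}$, and the proof of Proposition~\ref{prop:sieve} gives
$z_r \le (1-\frac{1}{2d})^r$, which tends to~$0$. This reasoning is unchanged if the base
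field~$\QQ$ is replaced by any number field, so it also yields the limit statement of
\cite[Theorem~2.9]{Wi}.
\end{rem}

\end{document}
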